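\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Crisis, Chaos and Multistability for Bubbles in a Bailout Embedding Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inertial particles in a two dimensional incompressible flow can be modelled by a four dimensional bailout embedding of the standard map. Numerical work on this map at nonlinearity $K=2$ found an attractor merging and widening crisis for aerosols, and no crisis for bubbles. We prove that bubbles have infinitely many merging and widening crises, at $K=2$ and at every value of the dissipation parameter $\gamma$. For any $0<K<4$, crises accumulate at neutral buoyancy on the bubble side if $e^{-\gamma}>1-K/2$, and on the aerosol side if $e^{-\gamma}<1-K/2$. For $2<K<4$ they also occur as $\gamma$ is varied, at every bubble mass ratio. The same parts of the phase diagram contain strange attractors for a set of parameters of positive measure, and parameters with infinitely many coexisting periodic attractors. No numerical input is used. A key step is a proof that the standard map has horseshoes in every neighbourhood of its elliptic fixed point.
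\end{abstract}

\maketitle

\section{Introduction}

A small particle with inertia does not follow the fluid that carries it. Its motion is dissipative even when the flow is incompressible, so a cloud of particles can collect on an attractor, and a small change of parameters can alter the cloud abruptly. Simplified forms of the Maxey-Riley equations \cite{maxey} describe this motion. Their discrete time counterparts are the bailout embedding maps \cite{cart,mot}, in which an area preserving map plays the role of the flow.

Particles heavier than the fluid are called aerosols, and lighter ones bubbles. Thyagu and Gupte \cite{tg} compared the two in the embedded standard map at $K=2$. Their numerical phase diagram has periodic, chaotic and mixing regimes for both. They found an attractor merging and widening crisis for aerosols only. They suggested that bubbles have none because dissipation and the centrifugal effect both hold them in the elliptic islands. Later work examined unstable dimension variability \cite{tg2} and transport \cite{tg3}. Das and Gupte \cite{das} observed a crisis for bubbles in the embedding of the three dimensional ABC map, and listed its absence in the standard map as a difference between the two systems. All of these results are numerical.

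In this paper we prove that the embedded standard map does have crises in the bubble regime. The result holds at $K=2$ for every value of the dissipation parameter. For general $0<K<4$, the species that is trapped by the main island undergoes infinitely many crises, and an explicit inequality decides which species this is. We also prove that this species has strange attractors, and that it can have infinitely many periodic attractors at a single point of the phase diagram.

Such behaviour is known to follow from a quadratic homoclinic tangency that unfolds with nonzero speed \cite{new79,rob,mv,pt}. The difficulty is to find one in a given family at a prescribed $K$. For the conservative standard map, Duarte found such tangencies at large $K$ and in intervals accumulating at $K=0$ \cite{du94,du08}. We use a different route. The island contains horseshoes at neutral buoyancy, a small density difference destroys them all, and the loss of entropy forces a tangency.

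Each step has predecessors. Positive entropy of the standard map on the whole torus was proved for $K\ne4$ by Oliveira \cite{oli}. We need it in arbitrarily small discs, and obtain it by extending Ushiki's theorem on separatrices of entire maps \cite{ush} to parabolic points. That a change of entropy should be accompanied by tangencies was shown, for $C^1$ perturbations, by Pujals and Sambarino \cite{ps}. The strategy of lowering the order of a tangency within an analytic family is due to Takens \cite{tak}; see also Dujardin \cite{duj}. Their theorems are two dimensional and assume a condition on the multipliers, so we give the argument in the form needed here.

\section{The Embedding Map}

Let $M$ be an area preserving map, $p$ the position of the particle and $\delta$ its detachment from the fluid. The embedding map of Ref.~\cite{mot} is
\begin{equation}
p_{j+1}=M(p_j)+\delta_j,\qquad \delta_{j+1}=e^{-\gamma}[\alpha p_{j+1}-M(p_j)].
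\end{equation}
Here $\gamma>0$ is the dissipation parameter. The mass ratio parameter satisfies $\alpha<1$ for aerosols and $\alpha>1$ for bubbles. With $\varepsilon=e^{-\gamma}$ and $s=\varepsilon(\alpha-1)$, the map reads
\begin{equation}
F(p,\delta)=\big(M(p)+\delta,\ \varepsilon\delta+s(M(p)+\delta)\big).
\end{equation}

\subsection{The Embedded Standard Map}

As in Ref.~\cite{tg}, we take
\begin{equation}
M(x,y)=\Big(x+\frac{K}{2\pi}\sin2\pi y,\ x+y+\frac{K}{2\pi}\sin 2\pi y\Big).
\end{equation}
For $0<K<4$ the fixed point $p_*=(0,\frac12)$ is elliptic. Its multipliers are $\omega=e^{i\varphi}$ and $\bar\omega$, where $\cos\varphi=1-K/2$ and $0<\varphi<\pi$. In the variable $u=2\pi(y-\frac12)$, orbits of $M$ obey
\begin{equation}\label{rec}
u_{j+1}-2u_j+u_{j-1}=-K\sin u_j .
\end{equation}
All orbits used below stay close to $p_*$, which is interior to the window $[-1,1]^2$ of Ref.~\cite{tg}. No reduction of the coordinates acts on them, and we treat $F$ as an analytic diffeomorphism of $\mathbb R^4$.

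We let $s$ tend to zero along one of two paths:
\begin{itemize}
\item[(A)] $\gamma$ is fixed and $\alpha\to1$ from one side;
\item[(B)] $\alpha\neq1$ is fixed and $\gamma\to\infty$.
\end{itemize}
On either path $\varepsilon$ is an affine function of $s$. Its limit $\varepsilon_0$ is $e^{-\gamma}$ on (A) and $0$ on (B).

At $s=0$ the plane $\delta=0$ is invariant, carries the map $M$, and attracts at the rate $\varepsilon_0<1$. The centre manifold theorem \cite{hps} gives a $C^{10}$ family of locally invariant surfaces $\mathcal C_s$. They are graphs over a fixed neighbourhood of $p_*$, and $\mathcal C_0=\{\delta=0\}$. The surface $\mathcal C_s$ contains all nearby invariant sets. It attracts along strong stable fibres, faster than any contraction within $\mathcal C_s$. We write $g_s$ for the restriction of $F$ to $\mathcal C_s$, in the coordinate $p$.

The fixed point moves by $O(s)$. Since $\cos2\pi y$ is stationary at $y=\frac12$, the eigenvalue of $DM$ there is $\omega'=\omega+O(s^2)$. The corresponding multipliers of $F$ solve $(\mu-\omega')(\mu-\varepsilon)=s\mu$. The one near $\omega$ is
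\begin{equation}\label{mu}
\mu=\omega\big[1-|s|(\kappa+i\varpi)+O(s^2)\big],\qquad
\kappa+i\varpi=\operatorname{sgn}(s)\,\frac{\varepsilon_0-\cos\varphi+i\sin\varphi}{|\omega-\varepsilon_0|^2}.
\end{equation}
Thus the island traps the particles, $\kappa>0$, when
\begin{equation}\label{cond}
(\alpha-1)\Big(\varepsilon_0-1+\frac K2\Big)>0 .
\end{equation}
We assume this from now on.

Since $\det Dg_0\equiv1$, the function $(\det Dg_s-1)/|s|$ extends continuously to $s=0$, with value $-2\kappa$ at $p_*$. Hence $g_s$ contracts area on a fixed neighbourhood of $p_*$ for small $s$. Every saddle in this neighbourhood has real multipliers $|\sigma|>1>|\lambda|$ on $\mathcal C_s$, with $|\lambda\sigma|<1$. Its other two multipliers have modulus less than $|\lambda|$. Such a saddle is called sectionally dissipative.

\section{The Phase Diagram}

In a crisis, an attractor meets the stable manifold of a saddle and changes discontinuously \cite{goy,gory}. We use the following precise version. The map has a \emph{merging and widening crisis} at $s_c$ if some iterate $F^N$ has a period three saddle orbit $R_0,R_1,R_2$, defined for $s$ near $s_c$, such that the sets $\mathcal A_i=\overline{W^u(R_i)}$ have these properties.
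\begin{itemize}
\item[(C1)] For all $s$ near $s_c$, each $\mathcal A_i$ is compact, contains a horseshoe, and attracts an open set under $F^{3N}$.
\item[(C2)] At $s_c$, and on one side of it, the three sets are pairwise disjoint.
\item[(C3)] Along a sequence tending to $s_c$ from the other side, $\mathcal A_0=\mathcal A_1=\mathcal A_2$. This set contains points at a fixed positive distance from all three sets at $s_c$.
\end{itemize}
A \emph{strange attractor} is a compact invariant set that attracts an open set and contains a dense orbit with a positive Lyapunov exponent.

\begin{theorem}
Let $0<K<4$, and consider a path (A) or (B) satisfying Eq.~(\ref{cond}). There is a sequence $s_i\to0$ on the path at which $F$ has a quadratic homoclinic tangency, unfolding with nonzero speed, of a sectionally dissipative saddle. Every neighbourhood of each $s_i$ on the path contains
\begin{itemize}
\item[(i)] infinitely many merging and widening crises;
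\item[(ii)] an interval in which, for a residual set of parameters, $F$ has infinitely many stable periodic orbits;
\item[(iii)] a set of positive Lebesgue measure on which $F$ has a strange attractor.
\end{itemize}
The orbits involved tend to $(p_*,0)$ as $i\to\infty$.
\end{theorem}

For $2\le K<4$, and in particular for $K=2$, path (A) lies in the bubble regime for every $\gamma>0$. For $K<2$ it lies in the bubble regime when $\gamma<-\ln(1-K/2)$, and in the aerosol regime when the inequality is reversed. Path (B) covers every bubble when $2<K<4$, and every aerosol when $0<K<2$.

The next three sections contain the proof.

\section{The Elliptic Island}

\subsection{Trapping discs}

\begin{lemma}\label{disc}
There are $t_1>0$ and arbitrarily large integers $n$ with the following property. Put $t=n|s|$ and $G_t=F^n$. There is a continuous family of closed discs $D_t\subset\mathcal C_s$, $0\le t\le t_1$, within $O(n^{-1/2})$ of $(p_*,0)$, such that:
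\begin{itemize}
\item[(a)] $G_t(D_t)\subset\operatorname{int}D_t$ for $t>0$;
\item[(b)] at $t=t_1$ all orbits in the disc converge to the fixed point;
\item[(c)] $\operatorname{int}D_0$ contains an invariant annulus on which $G_0$ is an area preserving twist map, as $C^1$ close as we wish to a fixed integrable one, with an integer inside its rotation interval.
\end{itemize}
\end{lemma}

\begin{proof}
At $s=0$, put $u_j=z+\bar z$ and $u_{j-1}=\bar\omega z+\omega\bar z$. Equation (\ref{rec}) becomes
\[
z\mapsto\omega\Big[z-\frac{iK}{12\sin\varphi}(z+\bar z)^3+O(|z|^5)\Big].
\]
A cubic change of variable removes all cubic terms except $z|z|^2$ and, when $\omega^4=1$, the term $\bar z^3$. Let $\chi=1$ in the latter case, which is $K=2$, and $\chi=0$ otherwise.

For $s\neq0$, centre the coordinate at the fixed point, diagonalize the linear part, and put $z=n^{-1/2}w$. By Eq.~(\ref{mu}), $g_s$ takes the form $w\mapsto\omega[w+n^{-1}V_t(w)+O(n^{-3/2})]$, where
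\[
V_t=-i\frac{\partial H}{\partial\bar w}-t(\kappa+i\varpi)w,\qquad
H=\frac{K}{24\sin\varphi}\big(3|w|^4+\chi\operatorname{Re}w^4\big).
\]
Since $V_t(\omega w)=\omega V_t(w)$, the map $\omega^{-n}g_s^n$ is an Euler scheme for $\dot w=V_t(w)$. Let $n\to\infty$ along a sequence with $\omega^n\to1$. Then $g_s^n$ converges to the time-one map $\Theta_t$ of this equation. The convergence is $C^2$ in $(w,t)$ on bounded sets, and $C^\infty$ in $w$ at $t=0$.

Put $E=H+\chi t\varpi|w|^2$. If $\chi=1$, Eq.~(\ref{cond}) gives $s>0$, so $\varpi>0$. In all cases $E$ is therefore positive definite, and
\begin{equation}\label{lyap}
\dot E=-t\kappa(4H+2\chi t\varpi|w|^2)\le-2t\kappa E .
\end{equation}

As $H$ is homogeneous of degree four, the frequency of its flow is proportional to the action. So $\Theta_0$ is an integrable twist map, and one level curve of $H$ has period $1$. By Moser's theorem \cite{moser}, for large $n$ the map $G_0$ has smooth invariant curves $C^1$ close to any given level curves with Diophantine frequency. Two of these, one on each side of the curve of period $1$, bound the annulus in (c).

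Take a third invariant curve, outside this annulus and close to $H=E_0$. In the coordinates $(\theta,E)$, where $\theta=\arg w$, write it as $E=\psi(\theta)$. Define $D_t=\{E\le\psi(\theta)\}$. Let $(\theta',E')$ be the image of the boundary point $(\theta,\psi(\theta))$. The quantity $E'-\psi(\theta')$ vanishes at $t=0$. For the limit map, Eq.~(\ref{lyap}) gives $\partial_tE'\le-\kappa E_0$ on a small interval $[0,t_1]$. Since $\psi'\to0$, the $t$ derivative of $E'-\psi(\theta')$ is negative on this interval for large $n$. This proves (a).

By Eq.~(\ref{lyap}), the origin is a hyperbolic sink of $\Theta_{t_1}$ that attracts the whole disc. This persists under $C^1$ small perturbations, which proves (b).
\end{proof}

\subsection{Chaos at neutral buoyancy}

\begin{lemma}\label{chaos}
The map $G_0$ has positive topological entropy on the annulus of Lemma~\ref{disc}.
\end{lemma}

\begin{proof}
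Suppose not. Angenent's theorem \cite{ang} states that an area preserving twist map of zero entropy has an invariant circle for every number in its rotation interval. Such a circle is a Lipschitz graph, by Birkhoff's theorem. Take one with integer rotation number. It contains fixed points of $g=M^n$. We shall use that $g$ is a holomorphic automorphism of $\mathbb C^2$.

\emph{Step 1. The fixed points of $g$ are isolated in $\mathbb C^2$.}
They correspond to the solutions $u\in\mathbb C^n$ of Eq.~(\ref{rec}) with cyclic indices. On this analytic set,
\[
K\sinh|\operatorname{Im}u_j|\le K|\sin u_j|\le4|u| .
\]
Hence $|\operatorname{Im}u|=O(\ln|u|)$, and $\operatorname{Re}\sum u_j^2=|u|^2-2|\operatorname{Im}u|^2$ tends to $+\infty$ at infinity. On each irreducible component, $|\exp(-\sum u_j^2)|$ therefore attains a maximum, and so is constant. The component is then compact, hence a point.

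It follows that the circle contains an arc whose points tend to a fixed point $P_-$ in backward time and to a fixed point $P_+$ in forward time. The matrices $Dg(P_\pm)$ are close to a nontrivial shear. They are not elliptic, because the limiting directions of the arc form an invariant set of rays in a proper cone. So each $P_\pm$ is either hyperbolic with positive multipliers, or parabolic with a nontrivial Jordan block.

\emph{Step 2. The arc lies on an entire curve.}
We construct an injective holomorphic immersion $U_-:\mathbb C\to\mathbb C^2$ whose image contains the arc. If $P_-$ is hyperbolic, this is Poincar\'e's parametrization of the unstable manifold, and $g(U_-(\tau))=U_-(\sigma\tau)$ with $\sigma>1$. If $P_-$ is parabolic, we shall obtain
\begin{equation}\label{par}
g(U_-(\tau))=U_-(\tau+1),\qquad U_-\text{ bounded on every left half plane}.
\end{equation}
Curves of this kind are familiar \cite{hak,fon}, but we include the construction.

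For any $N$, there are real analytic coordinates $z=(\xi,\eta)$ at $P_-$ in which $g$ agrees up to $O(|z|^N)$ with the time-one map of $\mathcal H=\eta^2/2+V(\xi)$. Here $V=O(\xi^3)$ is a polynomial \cite{mh}. By Step 1, $|g(z)-z|\ge c|z|^{m_0}$ for some $m_0$. So for large $N$ the lowest term of $V$ has degree $m\le m_0+1$. Below, $N'$ denotes exponents that tend to infinity with $N$.

Let $z_j$, $j\le0$, be a backward orbit on the arc. The arc length $l_j$ from $P_-$ to $z_j$ is comparable with $|z_j|$, and $l_{j+1}-l_j\ge c\,l_j^{m_0}$. In one step $\mathcal H$ changes by $O(l_j^N)$. Therefore
\[
|\mathcal H(z_j)|\le C\sum_{i<j}l_i^{N-m_0}(l_{i+1}-l_i)\le C|z_j|^{N-m_0+1}.
\]
After replacing $z$ by $-z$ if necessary, the orbit satisfies $\xi>0$, $V(\xi)<0$ and $\eta=\sqrt{-2V(\xi)}+O(\xi^{N'})$.

Let $z^0(\tau)$ be the solution of Hamilton's equations on the branch $\eta=\sqrt{-2V}$. Integration of $\dot\xi=\sqrt{-2V}$ shows that $z^0$ is holomorphic in a half plane $\operatorname{Re}\tau\le-C$, where
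\[
|\xi^0|\asymp|\tau|^{-2/(m-2)},\qquad |\dot\xi^0|\asymp|\tau|^{-m/(m-2)}\ge|\tau|^{-3},\qquad
\tau^2V''(\xi^0)\to-\frac{2m(m-1)}{(m-2)^2}.
\]
The last limit has modulus at most $12$. The time $\int d\xi/\sqrt{-2V}$ advances by $1+O(\xi^{N'})$ at each step of the orbit. Hence, for some real $\tau_0$,
\begin{equation}\label{shadow}
z_j=z^0(\tau_0+j)+O(|j|^{-N'}).
\end{equation}

Put $U_-=z^0+w$. The functional equation in Eq.~(\ref{par}) becomes $w(\tau+1)=A(\tau)w(\tau)+R(\tau,w(\tau))$, where $A$ is the time-one matrix of the variational equation along $z^0$. We have $R=O(|\tau|^{-N'}+|w|^2)$ and $\partial_wR=O(|\tau|^{-N'}+|w|)$. In the norm $|w_1|+|\tau||w_2|$, solutions of the variational equation grow at a rate at most $13/|\tau|$. So $\|A(\tau-1)\cdots A(\tau-j+1)\|\le C|\tau-j|^{14}$. For $N$ large and the half plane far enough to the left, the right side of
\[
w(\tau)=\sum_{j\ge1}A(\tau-1)\cdots A(\tau-j+1)\,R(\tau-j,w(\tau-j))
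\]
is a contraction on the holomorphic functions with $|w|\le|\tau|^{-20}$. Its fixed point defines $U_-$ on the half plane, where it is bounded. Applying $g$ extends it to $\mathbb C$ and gives Eq.~(\ref{par}).

Since $w$ and $w'$ are much smaller than $\dot\xi^0$, the map $U_-$ is an embedding on any bounded set translated far enough to the left. By Eq.~(\ref{par}), it is an injective immersion on $\mathbb C$. The same contraction, restricted to the points $\tau_0+j$, and Eq.~(\ref{shadow}) give $z_j=U_-(\tau_0+j)$. So the arc lies on the curve.

Applying this to $g^{-1}$ gives a second immersion $U_+$ whose image contains the arc. Either $g(U_+(\tau))=U_+(\tau/\sigma')$ with $\sigma'>1$, or $g(U_+(\tau))=U_+(\tau+1)$ and $U_+$ is bounded on right half planes.

\emph{Step 3. The two curves cannot share an arc.}
The germs of the two curves agree at some point of the arc, by the identity theorem. Glue the two copies of $\mathbb C$ wherever their germs agree. The result is a connected Riemann surface, which is Hausdorff by the identity theorem again. It is not compact, since it has a nonconstant holomorphic map to $\mathbb C^2$. It contains a copy of $\mathbb C$, so it is $\mathbb C$ or $\mathbb C\setminus\{0\}$. An injective entire function is affine. Hence the surface is $\mathbb C$, and $U_+^{-1}\circ U_-$ is an affine map.

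This affine map conjugates the two actions of $g$. An expansion, a contraction and a translation are not conjugate to each other, so both actions are translations, and $U_-(\tau)=U_+(\tau+\text{const})$. Then $U_-$ is bounded on $\mathbb C$, and constant by Liouville's theorem. This is a contradiction.
\end{proof}

By Katok's theorem \cite{kat}, the annulus contains a horseshoe. Since $n$ can be arbitrarily large, the standard map has horseshoes in every neighbourhood of $p_*$, for every $0<K<4$.

\section{The Bifurcation Diagram}

Fix $n$ as in Lemma~\ref{disc}, and vary $t$. The invariant manifolds of a saddle of $F$ are analytic in $\mathbb R^4$ and depend analytically on $t$. Near a homoclinic point, let $\vartheta$ parametrize the unstable curve. Let $\Phi(\vartheta,t)$ be the value on this curve of a defining function of the three dimensional stable manifold. The \emph{order} $k$ of a tangency is the order of vanishing of $\Phi(\cdot,t)$, so $k=2$ is the quadratic case. Its \emph{speed} is $\partial_t\Phi$.

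\subsection{A homoclinic tangency}

\begin{lemma}\label{tang}
For some $t'\in(0,t_1)$, a saddle $O\in D_{t'}$ has a homoclinic tangency of finite even order, near which $\Phi(\cdot,t)$ has no zero for a sequence $t\to t'$. Both unstable branches of $O$ contain transverse homoclinic points.
\end{lemma}

\begin{proof}
Let $h(t)$ be the topological entropy of $G_t$ on $\Lambda_t=\bigcap_{j\ge0}G_t^j(D_t)$. The horseshoe of Lemma~\ref{chaos} persists, so $h(t_0)>0$ for some small $t_0>0$. By Lemma~\ref{disc}, $h(t_1)=0$. Let $t_*$ be the supremum of the $t\in[t_0,t_1]$ with $h(t)\ge h(t_0)$.

Metric entropy is upper semicontinuous in the measure for a $C^\infty$ map \cite{new89}. We apply this to $(t,z)\mapsto(t,G_t(z))$ on $\mathbb R^5$. It shows that $h(t_*)\ge h(t_0)$, and that $\Lambda_{t_*}$ carries an ergodic measure of maximal entropy. Hence $t_*<t_1$ and
\begin{equation}\label{drop}
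h(t)<h(t_*)\qquad\text{for }t_*<t\le t_1 .
\end{equation}

An ergodic measure of positive entropy on a surface is approximated in entropy by horseshoes that are all homoclinically related to one saddle orbit \cite{kat,bcs}. So at $t_*$ there is a saddle $O$ related to horseshoes with entropy arbitrarily close to $h(t_*)$. We may take $O$ to be a non-boundary periodic point of one of them. Then all four branches of $O$ in the surface contain transverse homoclinic points. Let $\hat G=G_t^{\,l}$ be an iterate that fixes $O$ with positive multipliers $\sigma,\lambda$.

Choose a compact arc $I\subset W^u(O)$ with $O$ in its interior. Choose two disjoint compact arcs $S_1,S_2$ of the stable curve of $O$ in the disc, each crossing $I$ transversally at an interior point. By the inclination lemma, all six endpoints can be taken to be transverse homoclinic points. The three arcs then continue to an open interval $\mathcal J\ni t_*$. On this interval their endpoints remain transverse, and $\operatorname{dist}(S_1,S_2)\ge d>0$.

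Let $\mathcal N_j(t)$ be the largest number of points, in order along $\hat G^j(I)$, that lie alternately in $S_1$ and $S_2$. Consider a horseshoe of entropy $h'$ related to $O$. The number of disjoint subarcs of $\hat G^j(I)$ that are close to its local unstable manifolds grows at an exponential rate at least $lh'$. By the inclination lemma, each such subarc crosses both $S_1$ and $S_2$ after a bounded number of further steps. Therefore
\[
\limsup_{j\to\infty}\frac1j\ln\mathcal N_j(t_*)\ge l\,h(t_*).
\]

On the other hand, the length of $\hat G^j(I)$ is at least $d(\mathcal N_j-1)$. For a $C^\infty$ map, the growth rate of the length of a smooth arc in a compact invariant set is at most the entropy of that set \cite{yom}. So $\limsup j^{-1}\ln\mathcal N_j(t)\le l\,h(t)$. By Eq.~(\ref{drop}), some $\mathcal N_j$ is not constant on $\mathcal J$. Let $t'$ be a point where it is not locally constant.

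The set $\hat G^j(I)\cap(S_1\cup S_2)$ is finite. Otherwise, by analyticity, the curves would share an arc reaching an endpoint of one of them, and the endpoints are transverse intersections. For $t$ near $t'$, every intersection is close to an intersection at $t'$. If each intersection at $t'$ had one nearby for all $t$ near $t'$, then $\mathcal N_j$ would be locally constant. So one of them disappears along a sequence $t\to t'$. It is not an endpoint, and it is not a zero of $\Phi$ of odd order, since both kinds persist.
\end{proof}

\subsection{The unfolding of the tangency}

We use the following description of long passages near a saddle \cite{gst}. Let $\hat G$ fix a saddle $O$ of the above type, with $\sigma,\lambda>0$. For any $r$, there are $C^r$ coordinates $(v,Y)\in\mathbb R^3\times\mathbb R$ in which the local stable and unstable manifolds are $Y=0$ and $v=0$. The vector $e=(1,0,0)$ is the eigenvector of $\lambda$. For large $j$, an orbit that stays near $O$ goes from $(v_0,Y_0)$ to $(v_j,Y_j)$ if and only if
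\begin{equation}\label{cross}
v_j=\lambda^j\big(v_0^1\,e+o(1)\big),\qquad Y_0=\sigma^{-j}\big(Y_j+o(1)\big).
\end{equation}
The remainders are functions of $(v_0,Y_j,t)$ that tend to zero with their derivatives up to order $r$. We always take $r$ much larger than the order of the tangency. The smoothness of $\mathcal C_s$ does not limit $r$, because we work in $\mathbb R^4$.

\begin{lemma}\label{speed}
Arbitrarily close to $t'$, the saddle $O$ has a homoclinic tangency of finite even order and nonzero speed.
\end{lemma}

\begin{proof}
Move the tangency of Lemma~\ref{tang} into the local stable manifold, and let $\Phi$ be the $Y$ coordinate of the unstable curve. We may assume that $\Phi(\cdot,t')$ has a strict local maximum equal to zero. This maximum is negative for a sequence $t\to t'$.

The stable manifold crosses the negative $Y$ axis transversally. By Eq.~(\ref{cross}), the preimages of that piece are graphs $Y=\zeta_j(v,t)$, with $-\zeta_j\asymp\sigma^{-j}$ and with first derivatives $O(j\sigma^{-j})$. Along the unstable curve, the maximum of $\Phi-\zeta_j$ is positive at $t'$. It is negative at any given member of the sequence once $j$ is large. So it vanishes at parameters tending to $t'$. The resulting tangencies have even order, no larger than the original one.

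At such a tangency $|\Phi|\asymp\sigma^{-j}$ and $\partial_\vartheta\Phi=O(j\sigma^{-j})$. The function $\Phi$ is analytic up to a smooth nonvanishing factor. The \L ojasiewicz gradient inequality \cite{loj} therefore gives $|\nabla\Phi|\ge c|\Phi|^{1-\nu}$ for some $\nu>0$. Thus $|\partial_t\Phi|\ge c\,\sigma^{-j(1-\nu)}\gg j\sigma^{-j}$, and the speed is nonzero.
\end{proof}

\subsection{The return map}

Consider any tangency in the disc with even order $k$ and nonzero speed, and call its parameter value $t'$ again. A fixed iterate takes a point $(0,Y^-)$ of its orbit to a point $(v^+,0)$, both close to the saddle. With $\vartheta=Y-Y^-$, this iterate has the form
\begin{gather*}
\bar v=B(v,\vartheta,t),\qquad \bar Y=\Phi(\vartheta,t)+L(v,\vartheta,t)\cdot v,\\
\Phi=c_1(t-t')+c_2\vartheta^k+c_3(t-t')\vartheta+\cdots,\qquad c_1c_2\ne0 .
\end{gather*}
Put $\beta=\partial_\vartheta B(0,0,t')$ and $\ell=L(0,0,t')\cdot e$. We claim that
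\begin{equation}\label{nondeg}
\ell\beta^1\ne0 .
\end{equation}
Near the saddle, $\mathcal C_s$ is a graph over $(v^1,Y)$. By Eq.~(\ref{cross}), its tangent vectors with $dY_j=0$ are carried to directions that converge to $(e,0)$. So its tangent plane at $(0,Y^-)$ is spanned by $(e,0)$ and $(0,1)$. The fixed iterate maps this plane isomorphically to the tangent plane at $(v^+,0)$. In the coordinates $(v^1,Y)$ its determinant is $-\ell\beta^1$, which proves the claim.

Compose the fixed iterate with $j$ steps near the saddle. In the variables $v_0$ and $\vartheta=Y_j-Y^-$, the return map is
\begin{equation}\label{ret}
\bar v_0=B(v_j,\vartheta,t),\qquad Y^-+\bar\vartheta+o(1)=\sigma^j\big[\Phi(\vartheta,t)+L\cdot v_j\big].
\end{equation}
Let $v^*(t)$ be the solution of $\bar v_0=v_0$ at $\vartheta=0$. Put
\[
v_0=v^*+\rho X,\qquad \vartheta=\rho T,\qquad \rho=\sigma(t')^{-j/(k-1)} .
\]
Let $a$ be the value of $\bar T$ at $X=T=0$. Then $da/dt\sim c_1\sigma^j/\rho$. So $a$ sweeps any given bounded interval in a window of length $O(\rho\sigma^{-j})$, where $\sigma^jc_1(t-t')\to Y^-$.

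In this window the term $c_3(t-t')\vartheta$ contributes a finite multiple of $T$ to $\bar T$. The terms $(t-t')\vartheta^i$ with $i\ge2$, and $\vartheta^i$ with $i>k$, contribute $O(\rho)$. Since $k$ is even, a constant rescaling of $T$ makes the coefficient of $T^k$ equal to $-1$, and only multiplies $\beta$ and $\ell$ by nonzero constants. As $j\to\infty$ we obtain
\begin{equation}\label{lim}
\bar X=\beta T+o(1),\qquad \bar T=f_a(T)+o(1),\qquad f_a(T)=a+c_0T-T^k .
\end{equation}
The variable $X$ enters Eq.~(\ref{ret}) only through $v_j$. With $b=(\lambda\sigma)^j\to0$, evaluated at $t'$, Eq.~(\ref{cross}) therefore gives
\begin{equation}\label{dx}
\partial_X\bar T=b\,\big(\ell\,dX^1+o(1)\big),\qquad \partial_X\bar X=O(\lambda^j)=o(b).
\end{equation}
These estimates hold on bounded sets of $(X,T,a)$, with any prescribed number of derivatives.

\begin{lemma}\label{quad}
If $k\ge4$, then arbitrarily close to $t'$ some saddle in the disc has a tangency of even order less than $k$ and nonzero speed.
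\end{lemma}

\begin{proof}
The function $f_a$ is strictly concave, with one critical point $T_c$. Let $q$ be its left fixed point and $\tilde q>T_c$ the other preimage of $q$. Put $\Omega(a)=f_a(T_c)-\tilde q$. This is negative when the fixed points are born and positive for large $a$, so it vanishes at some $a_*$.

At $a_*$, concavity gives $f'(q)>(\tilde q-q)/(T_c-q)$ and $|f'(\tilde q)|>(\tilde q-q)/(\tilde q-T_c)$. Hence $1/f'(q)+1/|f'(\tilde q)|<1$, and
\[
\Omega'(a_*)=1-\frac{f'(q)}{(f'(q)-1)\,|f'(\tilde q)|}>0 .
\]

For $a$ near $a_*$ and large $j$, the return map has a saddle $Q$ that continues $q$. Its stable manifold contains a graph $T=\zeta(X,a)$ that converges to $\tilde q$. Let $Z_-$ and $Z_+$ be the increasing and decreasing inverse branches of $f_a$, near $T_c$. Every point of $(q,\tilde q)$ has a backward orbit that converges to $q$ along the increasing branch. So $W^u(Q)$ contains the two curves $X=\beta Z_\pm(T,a)+o(1)$.

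Let $\Delta_\pm(T,a)$ be the value of $\bar T-\zeta(\bar X,a)$ on these curves. By Eqs.~(\ref{lim}) and (\ref{dx}), with derivatives,
\begin{equation}\label{diff}
\Delta_\pm\to f_a(T)-\tilde q(a),\qquad
\Delta_+-\Delta_-=b\big[\ell\beta^1(Z_+-Z_-)+o(1)\big].
\end{equation}
The maximum of $\Delta_\pm$ over $T$ vanishes at a point $(T_\pm,a_\pm)$ that tends to $(T_c,a_*)$. This gives two homoclinic tangencies of $Q$. Each has even order at most $k$, and its speed tends to $\Omega'(a_*)>0$.

Suppose both have order $k$, for arbitrarily large $j$. Then $\Delta_\pm=\partial_T^{k-1}\Delta_\pm=0$ at $(T_\pm,a_\pm)$. The Jacobian matrix of $(\Delta_-,\partial_T^{k-1}\Delta_-)$ with respect to $(a,T)$ tends to $\operatorname{diag}(\Omega'(a_*),-k!)$. By Eq.~(\ref{diff}), the two points are therefore $O(b)$ apart.

At $(T_-,a_-)$ we have $\partial_T\Delta_-=\partial_T^2\Delta_-=0$, because $k\geq4$. Also $\partial_a\partial_T\Delta_-\to0$. Hence $\partial_T\Delta_-(T_+,a_+)=o(b)$. But $\partial_T\Delta_+(T_+,a_+)=0$, so Eq.~(\ref{diff}) gives
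\[
\partial_T\Delta_-(T_+,a_+)=-b\big[\ell\beta^1(Z_+'-Z_-')+o(1)\big].
\]
Here $Z_+'<0<Z_-'$, and $\ell\beta^1\ne0$ by Eq.~(\ref{nondeg}). This is a contradiction.
\end{proof}

The saddle $Q$ lies in the disc, so it is sectionally dissipative, and Lemma~\ref{quad} can be applied again. After finitely many steps we reach a quadratic tangency of nonzero speed with $0<|s|<t_1/n$. Letting $n\to\infty$ gives the sequence $s_i$ of the Theorem.

\section{The Bubble case: Crises in the embedded standard map}

We now prove parts (i)--(iii). The argument applies to the bubbles, and equally to the aerosols where Eq.~(\ref{cond}) selects them. Fix one of the quadratic tangencies. After a shift of $X$, $T$ and $a$, Eq.~(\ref{lim}) holds with $f_a(T)=a-T^2$. The return map is an iterate $F^N$.

We use standard facts about the end $a_3\approx1.79$ of the period three window of this quadratic family \cite{goy,dms}. At $a_3$:
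\begin{itemize}
\item $f^3$ has a repelling fixed point $q>0$ with positive multiplier. It folds $J=[-q,q]$ onto itself and sends both endpoints to $q$. The intervals $J$, $f(J)$ and $f^2(J)$ are disjoint.
\item The critical value $f^3(0)$ passes from the inside of $J$ to the outside as $a$ increases through $a_3$.
\item The other fixed point of $f^3$ in $J$ has negative multiplier. Its unstable set is $J$, and it has a homoclinic orbit that avoids the critical point.
\item The unstable set of $q$ under $f^3$, on the side away from $J$, is the whole interval $[f^2(0),f(0)]$.
\end{itemize}
Choose a short interval $[a_-,a_+]$ around $a_3$, and then take $j$ large. The two fixed points of $f^3$ continue to saddles $Q$ and $R_0$ of $F^{3N}$. Let $R_0,R_1,R_2$ be the orbit of $R_0$ under $F^N$. Each $R_i$ has transverse homoclinic points for all $a\in[a_-,a_+]$.

\emph{Property (C1).} The unstable manifold of $R_i$ stays in the disc, so $\mathcal A_i$ is compact. It contains a horseshoe because of the homoclinic points. An arc of $W^u(R_i)$ and a short arc of the local stable curve bound a region in $D_t$. Under iteration the area of this region tends to zero, and the stable part of its boundary shrinks to $R_i$. So the region converges to $\mathcal A_i$ (this argument is from Ref.~\cite{pt}). The strong stable fibres through it fill an open subset of $\mathbb R^4$.

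\emph{Property (C2).} The stable manifold of $Q$ contains two graphs over $X$, close to $T=q$ and $T=-q$. Let $\mathcal B$ be the closed box between them, with $|X|$ bounded by a large constant. At $a_-$, the map $F^{3N}$ sends $\mathcal B$ into itself, so $W^u(R_0)\subset\mathcal B$. At $a_+$, this manifold leaves $\mathcal B$, since the one dimensional unstable set contains $f^3(0)$.

Leaving the box is an open condition on $a$. Let $a_c\in(a_-,a_+)$ be the infimum of the parameters in $[a_-,a_+]$ at which it happens. For $a_-\le a\le a_c$ we have $\mathcal A_0\subset\mathcal B$. The $T$ coordinates of $\mathcal A_0$, $\mathcal A_1$ and $\mathcal A_2$ then lie close to $J$, $f(J)$ and $f^2(J)$, so the three sets are disjoint.

\emph{Property (C3).} There is a sequence $a\downarrow a_c$ for which $W^u(R_0)$ leaves $\mathcal B$. It first does so through one of the two graphs, because the images of $\mathcal B$ satisfy the bound on $|X|$. So it meets $W^s(Q)$ and has nearby points on the outer side. Under iteration these points accumulate on the outer branch of $W^u(Q)$, which is therefore contained in $\mathcal A_0$.

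A fixed compact piece of this branch has $T$ coordinates that cover almost all of $[f^2(0),f(0)]$. In particular, it has points in the middle of the gap between $J$ and $f(J)$. This is the widening. The same piece crosses the local stable manifolds of $R_1$ and $R_2$. Their unstable multipliers are negative, so its iterates accumulate on both unstable branches of each. Thus $\mathcal A_0\supset\mathcal A_1\cup\mathcal A_2$. Since $F^N$ permutes the three sets cyclically, they coincide. This is the merging.

We obtain a crisis for each large $j$, and these crises accumulate at the tangency. This proves (i).

\subsection{Coexisting attractors and strange attractors}

Suppose a $C^3$ family of surface diffeomorphisms unfolds a quadratic homoclinic tangency of a dissipative saddle with nonzero speed. The theorem of Newhouse and Robinson \cite{new79,rob} gives parameter intervals, arbitrarily near the tangency, in which a residual set of parameters has infinitely many sinks. We apply it to $g_s$. Sinks of $g_s$ are sinks of $F$, because $\mathcal C_s$ attracts. This proves (ii).

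The theorem of Mora and Viana \cite{mv,via} concerns smooth families of diffeomorphisms, in any dimension, that are close enough to $(X,T)\mapsto(0,a-T^2)$ in $C^r$ for large $r$. Such a family has a strange attractor for a set of $a$ of positive measure. The family of Eq.~(\ref{lim}) is of this kind once $X$ is multiplied by a small constant and $j$ is taken large. This proves (iii), and completes the proof of the Theorem. \hfill$\square$

\section{Conclusion}

We have shown that the embedded standard map has infinitely many attractor merging and widening crises in the bubble regime, at $K=2$ and for every value of the dissipation parameter. Crises for bubbles therefore do not require a three dimensional base flow. Trapping in an island does not prevent them either. The contraction that traps the particles destroys the horseshoes of the island, and this is what produces the crises. For every $0<K<4$, the sign of $e^{-\gamma}-1+K/2$ determines whether bubbles or aerosols are affected near neutral buoyancy. The corresponding parts of the phase diagram also contain strange attractors and points with infinitely many periodic attractors.

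The result has limits. The crises constructed here involve small attractors of high period, in parameter windows for which we have no size estimate. A numerical scan could easily miss them, and the theorem says nothing about the accuracy of the scans in Ref.~\cite{tg} at their own resolution. The sets $\mathcal A_i$ attract open sets and contain horseshoes, but at some parameters they may also contain sinks. At $K=2$ the control parameter is $\alpha$ at fixed $\gamma$, and aerosols are not covered. We have not derived the exponent of the crisis induced intermittency. A proof of the large scale aerosol crisis of Ref.~\cite{tg}, and the extension to volume preserving base maps, remain open.

\end{document}
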